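\documentclass[12pt,leqno,a4paper]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\si}{\sigma}
\newcommand{\de}{\delta}
\newcommand{\om}{\omega}
\newcommand{\ov}[1]{\overline{#1}}

\begin{document}
\title{\bf\normalsize A SHORT PROOF OF MATCZUK'S THEOREM\\
ON RIGHT DUO ORE EXTENSIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Matczuk's description of
the right duo Ore extensions of the rings $A\oplus vK$, and with
it of the existence of noncommutative right duo Ore extensions. No
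classification of skew derivations is needed.
\end{abstract}

\section*{\bf\normalsize INTRODUCTION}

A polynomial ring which is duo on one side is commutative, by a
theorem of Hirano, Hong, Kim and Park \cite{Hirano}. Marks
\cite{Marks} reached the same conclusion for left duo Ore
extensions $R[x;\si,\de]$, and for right duo ones with $\si$
injective or $\de=0$. He asked whether a right duo Ore extension
can ever be noncommutative. Matczuk \cite{Matczuk} showed that it
can. For a family of rings $R=A\oplus vK$ with a natural
endomorphism $\si$, his Theorem 4.8 states that every
$R[x;\si,\de]$ is quasi-duo and determines which of these rings
are right duo. Later papers characterize the quasi-duo Ore
extensions with $\de=0$ \cite{LMP} or $\si=\mathrm{id}$
\cite{BO}, but we know of no other proof of Matczuk's theorem.

The proof in \cite{Matczuk} first classifies all $\si$-derivations
of $R$, which leaves three types of extensions. One is excluded by
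the theorem of Marks and another by a separate computation. The
third is identified with a corner extension $A[x]\oplus vK[x]$,
whose principal right ideals are then examined. Our purpose is to
replace this with one argument, valid for every $\de$. It rests on
the observation that if $f\in S=R[x;\si,\de]$ satisfies $fv=0$ and
$f\notin vS$, then $fS$ is two-sided only when $f$ is central. The
hypotheses on $f$ hold for $f+v$ as well, while $v$ is not
central. So if $S$ is right duo, there is no such $f$.

Section \ref{prelim} describes how $S$ acts on $vK$. Section
\ref{variable} contains a change of variable, which is needed only
to put $\de$ in normal form. In Section \ref{duo} we prove the
theorem (Theorem \ref{main}). We also recover Matczuk's examples
in which the right duo property first fails in a prescribed
degree, although the necessary conditions of Marks hold.

The construction and the examples are Matczuk's. From
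\cite{Matczuk} we also take the use of $v^2=0$ to compute
$\de(v)$, the scalar $D_f$, the test element $f+v$, and the ideas
behind the sufficiency of transcendence and the quasi-duo
property. The centrality argument replaces the necessity part of
Proposition 4.5 of \cite{Matczuk}, whose proof, simplified there
by Marks, also passes to the domain $A[x]$. What is new is this
argument and the direct treatment of an arbitrary $\de$. No result
of the cited papers is used in the proofs.

\section{\bf\normalsize PRELIMINARIES}\label{prelim}

Rings are associative and unital, and $[f,g]=fg-gf$. A ring is
\emph{right (left) duo} when all its right (left) ideals are
two-sided; it suffices to test the principal ones. It is
\emph{quasi-duo} when all its maximal right ideals and maximal
left ideals are two-sided.

Given an endomorphism $\si$ of a ring $R$, a
\emph{$\si$-derivation} is an additive map $\de\colon R\to R$ with
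$\de(rs)=\si(r)\de(s)+\de(r)s$. The Ore extension $R[x;\si,\de]$
is the overring of $R$ with left $R$-basis $1,x,x^2,\ldots$ in
which $xr=\si(r)x+\de(r)$ for $r\in R$. An \emph{$R$-isomorphism}
is a ring isomorphism fixing $R$ pointwise.

Throughout, $A$ is a commutative domain, $P$ is a maximal ideal of
$A$, and $a\mapsto\ov{a}$ is the canonical map onto the field
$K=A/P$. We fix an injective homomorphism $\phi\colon A\to K$ and
write $F$ for the subfield of $K$ generated by $\phi(A)$. Let
$R=A\oplus vK$ be the ring with multiplication
\[
 (a+vk)(b+vl)=ab+v\bigl(\phi(a)l+k\ov{b}\bigr),
 \qquad a,b\in A,\quad k,l\in K.
\]
The element $v=v1$ satisfies $v(a+vk)=v\ov{a}$ and
$(a+vk)v=v\phi(a)$. Since $a\mapsto\ov{a}$ is surjective and
$\phi$ is injective,
\begin{equation}\label{ann}
 vR=vK=\{r\in R\mid rv=0\}.
\end{equation}

Let $\si$ be the endomorphism $a+vk\mapsto a$ of $R$. For
$\eta\in K$ put $\de_\eta(a+vk)=v\eta k$. This is a
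$\si$-derivation: for $r=a+vk$ and $s=b+vl$, both $\de_\eta(rs)$
and $\si(r)\de_\eta(s)+\de_\eta(r)s$ equal
$v\eta(\phi(a)l+k\ov{b})$.

From now on $\de$ is an \emph{arbitrary} $\si$-derivation of $R$,
and
\[
 S=R[x;\si,\de],\qquad I=vS.
\]
By (\ref{ann}), $I$ consists of the polynomials with all
coefficients in $vK$.

\begin{lemma}\label{action}
With the above notation:
\begin{enumerate}
\item $\de(v)=v\om$ for a unique $\om\in K$.
\item For $f=\sum_i(a_i+vk_i)x^i\in S$ and $k\in K$,
\[
 f\cdot vk=vD_fk,\qquad\text{where}\quad
 D_f=\sum_i\phi(a_i)\om^i\in K.
\]
\item $\de(R)\subseteq vK$.
\item $I$ is a two-sided ideal, $I^2=0$, and $S/I$ is isomorphic
to the commutative domain $A[x]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1). As $\si(v)=0$, we have $xv=\de(v)$. Hence $\de(v)v=xv^2=0$,
and (\ref{ann}) applies.

(2). Writing $k=\ov{c}$ with $c\in A$, we get
$x\cdot vk=(xv)c=v\om k$. Together with
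$(a+vl)\cdot vk=v\phi(a)k$, this gives the formula.

(3). For $r=a+vl$ we have
$\de(r)v=x(rv)-a(xv)=v\om\phi(a)-v\phi(a)\om=0$. Apply (\ref{ann})
again.

(4). By (2), $Sv\subseteq vK\subseteq I$. So $I=vS$ is two-sided
and $I^2\subseteq v(vK)S=0$. Each coset of $I$ contains exactly
one polynomial with coefficients in $A$, and $[x,a]=\de(a)\in I$
for $a\in A$. Thus $S/I\simeq A[x]$.
\end{proof}

The symbols $\om$ and $D_f$ keep this meaning below. Since $S/I$
is commutative, every one-sided ideal of $S$ containing $I$ is
two-sided.

\section{\bf\normalsize A CHANGE OF VARIABLE}\label{variable}

Replacing $x$ by $x-m$ is the usual way to remove an inner
$\si$-derivation. As in the proof of Theorem 3.3 of
\cite{Matczuk}, we find $m$ by looking at a single element of $A$.
In the only case we need, any preimage of $\om$ in $A$ will serve.

\begin{lemma}\label{normal}
If $\om\notin\phi(A)$, then $S$ is $R$-isomorphic to
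$R[x;\si,\de_\om]$.
\end{lemma}

\begin{proof}
Choose $b\in A$ with $\ov{b}=\om$. Then $[vk,b]=vk(\om-\phi(b))$
and $\om\ne\phi(b)$, so $m\mapsto[m,b]$ is a bijection of $vK$
onto itself. Since $[x,b]=\de(b)\in vK$, there is $m\in vK$ such
that $y=x-m$ commutes with $b$.

For $a\in A$, the element $[y,a]=\de(a)-[m,a]$ lies in $vK$. It
commutes with $b$, because $y$ and $a$ do, and so it is zero.
Moreover $y\cdot vk=x\cdot vk=v\om k$. Therefore
$yr=\si(r)y+\de_\om(r)$ for all $r\in R$. Each $y^n$ is monic of
degree $n$ in $x$, so the powers of $y$ form a left $R$-basis of
$S$. Hence $S=R[y;\si,\de_\om]$.
\end{proof}

\section{\bf\normalsize RIGHT DUO ORE EXTENSIONS}\label{duo}

We first decide which principal right ideals of $S$ are two-sided.

\begin{prop}\label{principal}
Let $f\in S$. Then $fS$ is a two-sided ideal if and only if
$f\in I$, or $D_f\ne0$, or $f$ is central in $S$.
\end{prop}

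\begin{proof}
Let $f=vh\in I$ and $g\in S$. By Lemma \ref{action}(2), $gv=vc$
for some $c\in A$. As $v[c,h]\in I^2=0$, we obtain
$gf=vch=vhc\in fS$. If $D_f\ne0$, then $v=f\cdot vD_f^{-1}$, so
$fS$ contains $I$ and is two-sided. The case of a central $f$ is
clear.

Conversely, let $fS$ be two-sided, with $f\notin I$ and $D_f=0$.
Then $fv=0$. Given $g\in S$, write $[g,f]=fh$ with $h\in S$. Since
$S/I$ is commutative, $fh\in I$. Since $S/I$ is a domain,
$h\in I=vS$. Hence $[g,f]\in fvS=0$, and $f$ is central.
\end{proof}

\begin{corollary}\label{degree}
\begin{enumerate}
\item If $\om$ is transcendental over $F$, then $S$ is right duo.
\item If $\om$ is algebraic of degree $n$ over $F$, then $fS$ is
two-sided whenever $\deg f<n$, but some polynomial of degree $n$
generates a right ideal which is not two-sided.
\end{enumerate}
\end{corollary}

\begin{proof}
Suppose that $fS$ is not two-sided. By Proposition
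\ref{principal}, $f\notin I$ and $D_f=0$. As $\phi$ is injective,
$\om$ is then a root of a nonzero polynomial over $F$ of degree at
most $\deg f$. This proves (1) and the first half of (2).

Now let $\om$ have degree $n$ over $F$. Clearing denominators in
its minimal polynomial gives $f\in S$ of degree $n$, with
coefficients in $A$, such that $D_f=0$. Both $f$ and $f+v$ have
degree $n$ and lie outside $I$, and $D_{f+v}=D_f=0$. If $fS$ and
$(f+v)S$ were both two-sided, then $f$ and $f+v$ would be central
by Proposition \ref{principal}, and so would $v$. But $xv\in R$,
whereas $vx\notin R$.
\end{proof}

We can now prove Theorem 4.8 of \cite{Matczuk}, which consists of
the quasi-duo property in (1) and the equivalence of (a) and (c)
in (2). Condition (b) shows that the answer can be read off from
$\de(v)$ alone.

\begin{theorem}\label{main}
Let $A$ be a commutative domain, $P$ a maximal ideal of $A$, and
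$\phi\colon A\to K=A/P$ an injective homomorphism whose image
generates the subfield $F$. Let $R=A\oplus vK$ and $\si$ be as in
Section \ref{prelim}, let $\de$ be any $\si$-derivation of $R$,
and put $S=R[x;\si,\de]$. Then:
\begin{enumerate}
\item $S$ is quasi-duo. It is not left duo, and so not
commutative.
\item The following conditions are equivalent:
\begin{enumerate}
\item $S$ is right duo;
\item $\de(v)=v\om$ with $\om$ transcendental over $F$;
\item $S$ is $R$-isomorphic to $R[x;\si,\de_\eta]$ for some
$\eta\in K$ transcendental over $F$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
(1). Every maximal one-sided ideal contains the nilpotent ideal
$I$, and hence is two-sided. The left ideal $Sv\subseteq vK$
contains $v$ but not $vx$.

(2). Conditions (a) and (b) are equivalent by Corollary
\ref{degree}, and (b) implies (c) by Lemma \ref{normal}. Since
$\de_\eta(v)=v\eta$, Corollary \ref{degree}(1) applied to
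$\de_\eta$ shows that (c) implies (a).
\end{proof}

All the cases of Corollary \ref{degree} occur, as the following
example from \cite{Matczuk} shows.

\begin{example}\label{ex}
Take $A=K=\mathbb{Q}(t_0,t_1,\ldots)$ and $P=0$. The elements
$t_1,t_2^2,t_3^3,\ldots$ are algebraically independent, so
$\phi(t_i)=t_{i+1}^{\,i+1}$ defines an embedding of $K$ in itself.
Put $S_n=R[x;\si,\de_{t_n}]$.

The element $t_0$ is transcendental over
$F=\phi(K)\subseteq\mathbb{Q}(t_1,t_2,\ldots)$. Thus \emph{$S_0$
is a noncommutative Ore extension all of whose right ideals are
two-sided.}

For $n\geq1$ we have $t_n^n\in F\subseteq L(t_n^n)$, where
$L=\mathbb{Q}(t_i\mid i\ne n)$. So $t_n$ has degree exactly $n$
over $F$. Hence $n$ is the least degree of a polynomial $f$ for
which $fS_n$ is not two-sided.
\end{example}

We end by checking that the necessary conditions of Marks, as
listed in Proposition 1.3 of \cite{Matczuk}, do not force an Ore
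extension to be right duo.

\begin{remark}
With $N=\bigcup_{j\geq1}\ker\si^j$, the conditions are:
\begin{enumerate}
\item $R$ is right duo, and its ideals are stable under $\si$ and
$\de$;
\item for each $r\in R$, the sequence $\si^j(r)$ stabilizes and
$\si^j(\de(r))=0$ for large $j$;
\item $N$ is nonzero and lies in the Jacobson radical of $R$, and
$S/NS\simeq(R/N)[x]$ is commutative;
\item $\de$ is not inner, that is, not of the form
$r\mapsto sr-\si(r)s$ with $s\in R$.
\end{enumerate}
In our setting (1)--(3) hold for every $\de$. Indeed, let
$0\ne r=a+vk\in R$. Then $r\cdot vK=vK$ if $a\ne0$, and $rA=vK$ if
$a=0$. So every nonzero right ideal of $R$ contains $vK$. This
gives (1), because $R/vK$ is commutative and both $\si-\mathrm{id}$
and $\de$ map $R$ into $vK$. Condition (2) holds since $\si^2=\si$
and $\si\de=0$. Condition (3) follows from Lemma \ref{action}(4),
as $N=vK$ and $NS=I$.

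The inner $\si$-derivation given by $s=c+vl$ sends $v$ to
$v\phi(c)$, so (4) holds whenever $\om\notin\phi(A)$. Therefore,
for $n\geq2$, the ring $S_n$ of Example \ref{ex} satisfies all the
conditions and is not right duo.
\end{remark}

\begin{thebibliography}{9}

\bibitem{BO} M.~H. Bien, J. \"Oinert, \emph{Quasi-duo differential
polynomial rings}, arXiv:1607.03178.

\bibitem{Hirano} Y. Hirano, C.~Y. Hong, J.~Y. Kim, J.~K. Park,
\emph{On strongly bounded rings and duo rings}, Comm. Algebra 23
(1995), 2199--2214.

\bibitem{LMP} A. Leroy, J. Matczuk, E.~R. Puczy{\l}owski,
\emph{Quasi-duo skew polynomial rings}, J. Pure Appl. Algebra 212
(2008), 1951--1959.

\bibitem{Marks} G. Marks, \emph{Duo rings and Ore extensions},
J. Algebra 280 (2004), 463--471.

\bibitem{Matczuk} J. Matczuk, \emph{Ore extensions over duo
rings}, J. Algebra 297 (2006), 139--154; arXiv:math/0410521.
Statement numbers refer to the arXiv version.

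\end{thebibliography}
\end{document}
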